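\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\I}{\mathbb I}
\newcommand{\B}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\bw}{\mathbf w}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[The space-scale in the damped/driven NLS]{On the space-scale of solutions of the damped/driven nonlinear Schr\"odinger equation}
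\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the equation
\[
u_t-\nu\Delta u+i|u|^2u=\sqrt\nu\,\eta(t,x)
\]
in a cube of any dimension $n$, with zero boundary values and a spatially regular white-noise force. Huang and Kuksin showed that the space-scale of its solutions lies between $\nu^{1/2}$ and $\nu^{1/35}$. We narrow this range to $[\nu^{1/3},\nu^{1/4}]$. If $m\ge2$ and $m>n/2+1$, then with high probability the average of $\|u\|_m^2$ over a time interval of length $1/\nu$ is at least $\nu^{-(m-1)/2+o(1)}$. After a short transient its expectation is at most $C\nu^{-2(m-1)/3}$. We also obtain power lower bounds for all $m>1$, and show that the mean energy of solutions drops to $O(\nu^{1/3})$. The exponent $1/4$ is the one predicted by scaling, but we do not prove that it is optimal.
\end{abstract}

\maketitle

\section{Introduction}

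The subject of this paper is the small-viscosity behaviour of the equation
\begin{equation}\label{eq}
u_t-\nu\Delta u+i|u|^2u=\sqrt\nu\,\eta(t,x),\qquad x\in K^n=[0,\pi]^n,\qquad u|_{\p K^n}=0,
\end{equation}
where $n\ge1$ and $0<\nu\le1$. Functions on $K^n$ are extended to the torus $\T^n=\R^n/2\pi\mathbb Z^n$ so as to be odd in each variable. The functions
\[
\varphi_d(x)=(2/\pi)^{n/2}\sin(d_1x_1)\cdots\sin(d_nx_n),\qquad d\in\mathbb N^n,
\]
form an orthonormal basis of $L^2(K^n,dx)$. For $u=\sum u_d\varphi_d$ we put $\|u\|_m^2=\sum|d|^{2m}|u_d|^2$, and write $H^m$ for the corresponding space and $(\cdot,\cdot)_m$ for its real scalar product. The norm of $L^q(K^n)$ is $|\cdot|_q$, the space of continuous functions equal to zero on $\p K^n$ is $C_0(K^n)$, and $\langle a,b\rangle=\re a\bar b$ for $a,b\in\C$.

The force is
\[
\eta=\p_t\xi,\qquad \xi(t,x)=\sum_{d\in\mathbb N^n}b_d\beta_d(t)\varphi_d(x),\qquad \beta_d=\beta_d^R+i\beta_d^I,
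\]
with real constants $b_d$ and independent standard real Brownian motions $\beta_d^R,\beta_d^I$ with respect to a filtration $\{\mathcal F_t\}$ satisfying the usual conditions. With $B_k=\sum|d|^{2k}b_d^2$, we always assume that
\begin{equation}\label{B}
0<B_{m_*}<\infty,\qquad m_*=\min\{j\in\mathbb Z:j>n/2\}.
\end{equation}
In particular, a single forced mode is allowed.

Equation \eqref{eq} is a model for the turbulent energy cascade; see \cite{K2,HK}. It is well posed in every dimension, and its solutions obey $\EE\|u(t)\|_m^2\le C\nu^{-m}$ \cite{K1,KN}. Huang and Kuksin \cite{HK} proved that a cascade does take place. For $m>2$ they showed that, with probability close to one, $\|u(t)\|_m$ exceeds $\nu^{-m\kappa}$ somewhere on any given time interval of length $\sim1/\nu$, for some $\kappa>0$. For integer $m\ge3$ their result holds with any $\kappa<1/35$, and
\begin{equation}\label{old}
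C^{-1}\nu^{-2m\kappa+1}\le\EE\Big(\nu\int_{t_0}^{t_0+1/\nu}\|u\|_m^2\,dt\Big)\le C\nu^{-m}.
\end{equation}
For the supremum of the $C^m$-norm they reached any $\kappa<1/16$. We know of no later improvement of these bounds.

We improve both sides of \eqref{old}. Let
\[
\kappa_{n,m}=\begin{cases}1/4,& m\ge2\ \text{ and }\ m>n/2+1,\\ 1/5,& 2\le m\le n/2+1,\\ 1/6,& 1<m<2,\end{cases}
\]
and for a solution $u$ and $T_0>0$ put
\[
\mathcal A_m(t_0)=\frac{\nu}{T_0}\int_{t_0}^{t_0+T_0/\nu}\|u(t)\|_m^2\,dt .
\]

\begin{theorem}\label{main}
Let $m>1$ be a real number, and assume \eqref{B} and $B_m<\infty$. Given $\kappa\in(0,\kappa_{n,m})$ and $\delta,\mathscr K,T_0>0$, there are $\nu_0,C>0$ such that the following holds. If $\nu\le\nu_0$ and $u$ solves \eqref{eq} with $u(0)=u_0\in H^m\cap C_0(K^n)$, $|u_0|_\infty\le\mathscr K$, then
\begin{enumerate}
\item for all $t_0\ge0$,
\[
\PP\big\{\mathcal A_m(t_0)>\nu^{-2(m-1)\kappa}\big\}\ge1-\delta;
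\]
\item for all $t_0\ge\nu^{-3/4}$,
\begin{equation}\label{new}
C^{-1}\nu^{-2(m-1)\kappa}\le\EE\,\mathcal A_m(t_0)\le C\nu^{-2(m-1)/3}.
\end{equation}
\end{enumerate}
\end{theorem}

Assertion (1) concerns the time average rather than the supremum, and needs no bound on $\|u_0\|_m$. In the form $\sup_t\|u(t)\|_m>\nu^{-m\kappa}$ used in \cite{HK}, it allows any $\kappa<(1-1/m)\kappa_{n,m}$. This threshold is at least $1/10$ for $m\ge2$ and tends to $1/4$ as $m\to\infty$, so the $C^m$-bound of \cite{HK} is improved as well. The range $m>1$ cannot be enlarged, since $\EE\mathcal A_1$ is bounded by the energy balance.

The proof starts from the fact that solutions become small.

\begin{theorem}\label{small}
Assume \eqref{B}. For each $q\in[1,\infty)$ there are $c,C>0$ such that, for all $u_0\in H^1\cap C_0(K^n)$ and $t\ge0$,
\[
\EE|u(t)|_q^q\le C\big(\nu^{q/6}+e^{-c\nu^{2/3}t}|u_0|_\infty^q\big).
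\]
\end{theorem}

The two theorems apply to stationary measures, whether or not the equation is mixing.

\begin{corollary}\label{stat}
Let $m$, $\kappa$ and the force be as in Theorem~\ref{main}. If $\nu$ is small, every stationary measure $\mu_\nu$ of \eqref{eq} carried by $H^m\cap C_0(K^n)$ satisfies
\begin{gather*}
C^{-1}\nu^{-2(m-1)\kappa}\le\int\|u\|_m^2\,\mu_\nu(du)\le C\nu^{-2(m-1)/3},\\
C^{-1}\nu^{2/3}\le\int\|u\|_0^2\,\mu_\nu(du)\le C\nu^{1/3}.
\end{gather*}
\end{corollary}

It was left open in \cite[Section 2]{HK} whether the stationary energy has a positive lower bound independent of $\nu$. The corollary shows that it does not: as measures on $L^2$, the $\mu_\nu$ converge to the Dirac mass at zero.

In the terminology of \cite{K2,HK}, relation \eqref{new} says that for a smooth force the space-scale of solutions satisfies
\[
l_x\in[\nu^{1/3},\nu^{1/4}],
\]
while \eqref{old} gives $l_x\in[\nu^{1/2},\nu^{1/35}]$. We expect $\nu^{1/4}$ to be the true scale, for the following heuristic reason. If a solution has amplitude $a$ and scale $l$, the energy balance requires $a\sim l$, and the nonlinear and viscous terms are comparable when $a^2\sim\nu l^{-2}$. This gives $a\sim l\sim\nu^{1/4}$ and $\|u\|_m^2\sim\nu^{-(m-1)/2}$. When $\kappa_{n,m}=1/4$, Theorem~\ref{main} proves the lower half of this prediction up to a factor $\nu^{o(1)}$. We have not proved the upper half. We show that a region where $|u|\gg\nu^{1/4}$ cannot remain laminar, but not that it then loses energy faster than the force supplies it.

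For the unforced equation with data of order one, lower bounds with the exponent $1/3$ are due to Kuksin \cite{K2} and Biryuk \cite{Bir}. These bounds, and those of \cite{HK}, rest on the linear growth of phase gradients under the flow of $u_t+i|u|^2u=0$. We capture this effect by the classical virial functional (cf.\ \cite{Gl}), which gives the exponent $1/5$. To prove Theorem~\ref{small} we add a finite-difference version of that functional to an $L^q$-energy, in the manner of hypocoercivity \cite{Vi,BCZ}.

The exponent $1/4$ comes from a faster mechanism: shear and noise together make gradients grow exponentially. For ordinary stochastic equations this is known as shear-induced chaos \cite{LY,CE,Bax}. The $2\times2$ system \eqref{lin} below is the one which governs the large-shear limit in \cite{Bax}, and the scaling which produces it goes back to \cite{PW}. The use of small moments to turn such linear growth into a nonlinear instability goes back to \cite{BS}. In a PDE there is an additional difficulty. Viscosity makes high frequencies stable, and no spectral gap separates them from the unstable ones. We create a gap by measuring the two groups of frequencies with moments of slightly different orders.

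Section~\ref{s2} collects the preliminary facts. Theorem~\ref{small} is proved in Section~\ref{s3}, assertion (1) of Theorem~\ref{main} in Section~\ref{s4}, and assertion (2) and the corollary in Section~\ref{s5}. Two auxiliary lemmas are proved in the appendices.

The constants $c,C>0$ may depend on $n$, on the force and on the fixed parameters, but not on $\nu$, $t_0$ or $u_0$. The closed ball of radius $r$ about $0\in\R^n$ is denoted by $\B_r$.

\section{Solutions and a linear model}\label{s2}

We use the following results of \cite{K1,KN}; see also \cite[Section 2 and Appendix B]{HK}. For $u_0\in C_0(K^n)$ equation \eqref{eq} has a unique strong solution. It is continuous in $C_0(K^n)$, and $\sup_{t\le T}|u(t)|_\infty$ has finite moments of all orders for each $T$. If moreover $u_0\in H^j$ and $B_j<\infty$ for some $j\in\mathbb N$, then $u$ is continuous in $H^j$ and
\[
\EE\sup_{t\le T}\|u(t)\|_j^2+\EE\int_0^T\|u\|_{j+1}^2\,dt<\infty .
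\]
Under our assumptions this always holds with $j=1$. These facts serve only to justify It\^o's formula, so their dependence on $\nu$ plays no role.

In the slow time $\tau=\nu t$ the function $v(\tau)=u(\tau/\nu)$ solves
\begin{equation}\label{slow}
dv=(\Delta v-i\nu^{-1}|v|^2v)\,d\tau+d\xi .
\end{equation}
Here and below, rescaled Brownian motions and filtrations keep their old names. We put
\[
\sigma(x)^2=\sum_d b_d^2\varphi_d(x)^2 .
\]

We will compare the gradient of a solution with the linear system
\begin{equation}\label{lin}
dz=A_0z\,ds+A_1z\,dW,\qquad A_0(z_1,z_2)=(0,-z_1),\quad A_1(z_1,z_2)=(z_2,0),
\end{equation}
where $W$ is a standard real Brownian motion. Let $M(s)$ be its fundamental matrix and $|M(s)|$ the operator norm. The next lemma is proved in Appendix~\ref{appB}.

\begin{lemma}\label{gap}
For any $0<q<p$ there are $\lambda,T>0$ such that
\[
e^{-p\lambda T}\inf_{|z|=1}\EE|M(T)z|^p\ge16,\qquad e^{-q\lambda T}\,\EE|M(T)|^q\le\tfrac12 .
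\]
\end{lemma}

\section{Upper bounds for the $L^q$-norms of solutions}\label{s3}

Put $\ell=\nu^{1/3}$ and $w(s)=\nu^{-1/6}u(\nu^{-2/3}s)$. Then
\begin{equation}\label{w}
dw=(\ell\Delta w-i\ell^{-1}|w|^2w)\,ds+d\xi .
\end{equation}
Theorem~\ref{small} follows from the next lemma and H\"older's inequality.

\begin{lemma}\label{hypo}
For every even integer $p\ge2$ and all $s\ge0$,
\[
\EE|w(s)|_{2p}^{2p}+\ell\,\EE\int_s^{s+1}\!\!\int_{K^n}(1+|w|)^{2p-2}|\nabla w|^2\le C\big(1+e^{-cs}|w(0)|_{2p}^{2p}\big).
\]
\end{lemma}

\begin{proof}
Unless indicated otherwise, integrals are over $\T^n$. Let $w_+(x)=w(x_1+\ell,x_2,\dots,x_n)$ and
\[
\bw=(w,w_+),\quad \rho=|w|^2,\quad\rho_+=|w_+|^2,\quad R=1+\rho+\rho_+,\quad \cD=\int R^{p-1}|\nabla\bw|^2 .
\]
For a real polynomial $F$ on $\C^2=\R^4$ let $\mathcal HF$ be its derivative along the vector field $(-i\rho w,-i\rho_+w_+)$. For $X\in C^2(\T^n)$, It\^o's formula and integration by parts give
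\begin{equation}\label{ito}
\frac d{ds}\EE\int XF(\bw)=\EE\int\Big(\ell F\Delta X-\ell X\sum_jF''[\p_j\bw,\p_j\bw]+\frac X\ell\,\mathcal HF+O(|XF''|)\Big).
\end{equation}
The last term is the It\^o correction.

\smallskip\noindent{\bf Step 1:}
Take $X=1$ and $F=R^p$. Then $\mathcal HF=0$, $F''[\zeta,\zeta]\ge2pR^{p-1}|\zeta|^2$ and $|F''|\le CR^{p-1}$. Hence
\begin{equation}\label{en}
\frac d{ds}\EE\int R^p\le\EE\Big(-\ell\cD+C\int R^{p-1}\Big).
\end{equation}

\smallskip\noindent{\bf Step 2:}
Now let $X=X(x_1)$ be smooth and $\pi$-periodic, with $X=-x_1$ on $[\ell,\pi-\ell]$, $|X|\le C$ and $|X''|\le C\ell^{-2}$. For $F$ take
\[
G=g\,\langle iw,w_+\rangle,\qquad g=\frac{\rho^p-\rho_+^p}{\rho^2-\rho_+^2}.
\]
As $p$ is even, $G$ is a homogeneous polynomial of degree $2p-2$, so $|G|+|G''|\le CR^{p-1}$. We have $\mathcal Hg=0$, $\mathcal H\langle iw,w_+\rangle=(\rho-\rho_+)\langle w,w_+\rangle$ and $2\langle w,w_+\rangle=\rho+\rho_+-|w-w_+|^2$. Therefore
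\begin{equation}\label{HG}
2\mathcal HG=(\rho^p-\rho_+^p)-g\,(\rho-\rho_+)|w-w_+|^2 .
\end{equation}
Put $\Phi(z)=|z|^{p-1}z$. By \eqref{mono} the last term is at most $C|\Phi(w)-\Phi(w_+)|^2$ in absolute value. So its $L^1$-norm is at most $C\ell^2\int|\p_1\Phi(w)|^2\le C\ell^2\cD$.

Let $S=\{x:\operatorname{dist}(x_1,\pi\mathbb Z)\le2\ell\}$. Since $w=0$ for $x_1\in\pi\mathbb Z$, Poincar\'e's inequality for $|w|^{p-1}$ and $|w|^p$ gives
\[
\int_S(\rho^{p-1}+\rho^p)\le C\ell^2\cD .
\]
It follows that $\int|GX''|\le C\ell^{-2}\int_S\rho^{p-1}\le C\cD$. Since $X(x_1)-X(x_1-\ell)=-\ell$ outside $S$, it also follows that
\[
\int X(\rho^p-\rho_+^p)=\int\big(X(x_1)-X(x_1-\ell)\big)\rho^p\le-\ell\int\rho^p+C\ell^2\cD .
\]
Using these bounds and \eqref{HG} in \eqref{ito}, we get
\begin{equation}\label{vir}
\frac d{ds}\EE\int XG\le\EE\Big(-\frac12\int\rho^p+C\ell\cD+C\int R^{p-1}\Big).
\end{equation}

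\smallskip\noindent{\bf Step 3:}
Let $\mathcal E=\EE\int(AR^p+XG)$, where $A$ is a large constant. Then $\mathcal E$ is comparable with $1+\EE\int\rho^p$. By \eqref{en}, \eqref{vir} and Young's inequality,
\[
\mathcal E'+\ell\,\EE\cD\le\EE\Big(-\frac12\int\rho^p+C\int R^{p-1}\Big)\le-c\,\mathcal E+C .
\]
Gronwall's inequality and an integration over $[s,s+1]$ complete the proof.
\end{proof}

For a given $m$ we will need only finitely many values of $p$. For these, the right-hand side in Lemma~\ref{hypo} is bounded by a constant once $s\ge s_*$, where
\begin{equation}\label{tstar}
s_*=C\ln\big(2+|u_0|_\infty/\nu\big);\qquad\text{we also put}\quad t_*=\nu^{-2/3}(s_*+m+1).
\end{equation}
From now on $u_0$ enters the estimates only through $t_*$. If $|u_0|_\infty\le\mathscr K$ and $\nu$ is small, then $t_*\le\nu^{-3/4}$.

\section{Lower bounds for Sobolev norms of solutions}\label{s4}

Here we prove assertion (1) of Theorem~\ref{main}, using equation \eqref{slow}. Let $\tau_0=\nu t_0$ and $I=[\tau_0+T_0/2,\tau_0+T_0]$, and let $I'$ be the middle third of $I$. Throughout, $\nu$ is small and $\tau_0+T_0/4\ge\nu t_*$. Since $\mathcal A_m(t_0)\ge T_0^{-1}\int_I\|v\|_m^2\,d\tau$, it is enough to bound the last integral from below. We fix $\alpha\in(\kappa,1/4)$ and set
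\[
\Gamma=\Big(\int_I\|v\|_2^2\,d\tau\Big)^{1/2}.
\]

\begin{lemma}\label{global}
There is an event $Q$ with $\PP(Q)\ge1-\delta/2$ on which, with $C=C(\delta)$,
\begin{enumerate}
\item[(a)] $\int_I\|v\|_0^2\le C\nu^{1/3}$;
\item[(b)] $C^{-1}\le\int_{I'}\|v\|_1^2\le\int_I\|v\|_1^2\le C$;
\item[(c)] $\sup_I\|v\|_1<\nu^{-1}$;
\item[(d)] $\int_{I'}\|v\|_0^4\le C\nu\Gamma$;
\item[(e)] $\int_I\int_{K^n}\sigma^2\,\I_{\{|v|\le\nu^\alpha\}}\le C\nu^\alpha\Gamma$.
\end{enumerate}
\end{lemma}

Item (e) is a pointwise counterpart of the small-ball estimates for the $L^2$-norm in \cite{Sh} and \cite[Section 3]{HK}.

\begin{proof}
On $J=[\tau_0+T_0/4,\tau_0+T_0]$, Lemma~\ref{hypo} gives
\begin{equation}\label{apr}
\sup_J\EE\|v\|_0^2\le C\nu^{1/3},\qquad \EE\int_J\int_{K^n}(1+|v|^2)|\nabla v|^2\le C .
\end{equation}
Each item will follow from \eqref{apr} and Chebyshev's inequality. This is immediate for (a) and for the upper bound in (b). Integrate the identity
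\[
d\|v\|_0^2=2\big(B_0-\|v\|_1^2\big)\,d\tau+2(v,d\xi)_0
\]
over $I'$. The boundary terms and the stochastic integral tend to zero in probability, so $\int_{I'}\|v\|_1^2\to B_0|I'|$. This gives (b), and with it $\Gamma\ge C^{-1}$.

For (c), choose $\tau_1\in[\tau_0+T_0/4,\tau_0+T_0/2]$ with $\EE\|v(\tau_1)\|_1^2\le C$. We have
\[
d\|v\|_1^2\le\Big(C\nu^{-1}\int_{K^n}|v|^2|\nabla v|^2+2B_1\Big)d\tau+2(v,d\xi)_1,
\]
so \eqref{apr} and Doob's inequality yield $\EE\sup_I\|v\|_1^2\le C\nu^{-1}$.

For (d), let $P=\int_{K^n}x_1\langle iv,\p_1v\rangle$ and $\Theta=i(2x_1\p_1v+v)$. The differential of $P$ is $-(\Theta,\cdot)_0$, and $(\Theta,i|v|^2v)_0=\frac12|v|_4^4$. There is no It\^o correction, as the quadratic form $P$ vanishes at $\varphi_d$ and $i\varphi_d$. Thus
\[
dP=\Big(\frac1{2\nu}|v|_4^4-(\Theta,\Delta v)_0\Big)d\tau-(\Theta,d\xi)_0 .
\]
Integrate this against a fixed smooth non-negative function of $\tau$, supported in $I$ and equal to $1$ on $I'$. Since $|P|\le C\|v\|_1^2$ and $\|\Theta\|_0\le C\|v\|_1$, we obtain
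\[
\nu^{-1}\int_{I'}|v|_4^4\le C\int_I\|v\|_1\|v\|_2+|\zeta|,\qquad\EE\zeta^2\le C .
\]
Together with (b) this gives (d).

For (e), let $\Psi(z)=(\nu^{2\alpha}+|z|^2)^{1/2}$, $z\in\C$. Then $|\nabla\Psi|\le1$ and $\Delta\Psi\ge1/\Psi$. It\^o's formula for $\int_{K^n}\Psi(v)$ gives
\[
\int_I\int_{K^n}\frac{\sigma^2}{2\Psi(v)}\le\int_{K^n}\Psi(v(\tau_0+T_0))+\int_I|\Delta v|_1+|\zeta'|,\qquad \EE(\zeta')^2\le C .
\]
With high probability the right-hand side is at most $C(1+\Gamma)$, and (e) follows.
\end{proof}

The two smaller values of $\kappa_{n,m}$ now come from interpolation. On $Q$, by (a) and (b),
\[
C^{-1}\le\int_I\|v\|_1^2\le(C\nu^{1/3})^{1-1/m}\Big(\int_I\|v\|_m^2\Big)^{1/m},
\]
so $\int_I\|v\|_m^2\ge c\nu^{-(m-1)/3}$ for every $m>1$. Next, by (b) and (d),
\[
C^{-1}\le\int_{I'}\|v\|_0\|v\|_2\le C(\nu\Gamma)^{1/4}\Gamma,
\]
so $\Gamma\ge c\nu^{-1/5}$. For $m\ge2$, interpolation between $H^1$ and $H^m$ together with (b) gives
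\begin{equation}\label{Gam}
\Gamma^{2(m-1)}\le C\int_I\|v\|_m^2\quad\text{on }Q,
\end{equation}
whence $\int_I\|v\|_m^2\ge c\nu^{-2(m-1)/5}$.

\medskip
In the rest of the section $m\ge2$ and $m>n/2+1$. We put
\[
k=\nu^{-\kappa},\qquad L=\nu^{-(1-4\alpha)/30}.
\]
Choose $d_0$ with $b_{d_0}\ne0$, and a closed ball $D\subset K^n$ on which neither $\varphi_{d_0}$ nor $\nabla\varphi_{d_0}$ vanishes. For $0<r\le1/k$ we measure the solution near a point $x$ by
\[
N_r(\tau,x)=\|(\nabla v)(\tau,x+r\,\cdot)\|_{L^2(\B_1)}+k^{-1}\|(\nabla^2v)(\tau,x+r\,\cdot)\|_{H^{m-2}(\B_1)} .
\]
The function $y\mapsto e^{irj\cdot y}$ has norm at most $C(1+r|j|)^{m-2}$ in $H^{m-2}(\B_1)$. So by Parseval's identity in $x$,
\begin{equation}\label{Nav}
\int_{\T^n}N_r(\tau,x)^2\,dx\le C\big(\|v(\tau)\|_1^2+k^{2-2m}\|v(\tau)\|_m^2\big).
\end{equation}

Suppose that $x\in D$ and that $a=|v(\tau,x)|$ belongs to $[\nu^\alpha,1]$. With such a point we associate the numbers
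\[
l=\Big(\frac{\nu}{2a\sigma(x)}\Big)^{1/3},\qquad \eps=\frac{\sigma(x)\,l}{a},
\]
and the integer power $r$ of $2$ which lies in $[2Ll,4Ll)$. For small $\nu$,
\begin{equation}\label{par}
l\ge c\nu^{1/3},\qquad kl+\eps\le CL^{-10},\qquad \nu\le r\le1/k .
\end{equation}

\begin{definition}\label{lam}
A point $(\tau,x)$ with $x\in D$ is \emph{laminar} if $|v(\tau,x)|\in[\nu^\alpha,1]$ and, with $r$ as above,
\[
N_r(\tau,x)\le L,\qquad \frac1{r^2}\int_\tau^{\tau+r^2}N_r(\tau',x)^2\,d\tau'\le L,\qquad \sup_{[\tau,\tau+r^2]}\|v\|_1<\nu^{-1}.
\]
\end{definition}

\begin{proposition}\label{key}
If $\nu$ is small, then for all $\tau\ge0$ and $x\in D$ the point $(\tau,x)$ is laminar with probability at most $CL^{-1/4}$.
\end{proposition}

\begin{proof}
{\bf Step 1} (rescaling):
We condition on $\mathcal F_\tau$. Then $a,l,\eps,r$ are constants, and we may assume that $a\in[\nu^\alpha,1]$ and $N_r(\tau,x)\le L$. In this proof $w$ denotes the function $w(s,y)=a^{-1}v(\tau+l^2s,x+ly)$, $y\in\R^n$. It satisfies $|w(0,0)|=1$ and
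\begin{equation}\label{loc}
dw=\Big(\Delta w-\frac i{2\eps}|w|^2w\Big)ds+\eps\sum_d\psi_d\,d\beta_d,\qquad \psi_d(y)=\frac{b_d\varphi_d(x+ly)}{\sigma(x)} .
\end{equation}
Write $\rho=|w|^2$ and $N(s)=N_r(\tau+l^2s,x)$. Note that $\nabla w=\eps\nabla v/\sigma(x)$, that $rk\le CL^{-9}$ and that $m-1>n/2$. So the Poincar\'e and Sobolev inequalities give
\begin{equation}\label{sob}
\begin{gathered}
\sup_{\B_{2L}}|\nabla w|\le C\eps N,\qquad \osc_{\B_{2L}}\nabla w\le C\eps L^{-9}N,\\
\|w(s,2L\,\cdot)-w(s,0)\|_{H^m(\B_1)}\le CL\eps N .
\end{gathered}
\end{equation}
Let $\vartheta$ be the infimum of the times $s\in[0,L]$ at which one of the relations
\[
\int_0^sN^2>L^4,\qquad\|v(\tau+l^2s)\|_1\ge\nu^{-1},\qquad\sup_{\B_L}|\rho(s)-1|\ge L^{-3}
\]
holds, and put $\vartheta=L$ if there are none. This is a stopping time. At a laminar point $\int_0^LN^2\le16L^3$, so only the third relation can occur. We fix a smooth function $\chi:\R^n\to[0,1]$, supported in the interior of $\B_1$ and equal to $1$ on $\B_{1/2}$.

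\smallskip\noindent{\bf Step 2} (the modulus):
Let $\phi=\chi(\cdot/2L)$ and $U=\phi\,(\rho-1)$. The cubic term of \eqref{loc} does not affect $\rho$, and
\begin{gather*}
dU=(\Delta U+f)\,ds+2\eps\phi\sum_d\psi_d\langle w,d\beta_d\rangle,\\
f=-2\nabla\phi\cdot\nabla\rho-(\rho-1)\Delta\phi+2\phi\Big(\eps^2\sum_d\psi_d^2-|\nabla w|^2\Big).
\end{gather*}
For $s<\vartheta$, by \eqref{sob}, we have on $\B_{2L}$
\[
|w|\le2+CL\eps N,\qquad|\nabla\rho|\le C(\eps N+L\eps^2N^2),\qquad|\rho-1|\le L^{-3}+2L\sup_{\B_{2L}}|\nabla\rho| .
\]
Hence $\sup|f|\le C(L^{-5}+\eps+\eps N^2)$ and $\int_0^\vartheta\sup|f|\,ds\le CL^{-4}$. In the same way $\sup|U(0)|\le CL^{-8}$.

Let $\mathsf H$ be the Hilbert space with the norm $\|F(2L\,\cdot)\|_{H^m(\R^n)}$. It is embedded in $L^\infty$ uniformly in $L$, and the heat semigroup is contractive on it. Since $H^m(\B_1)$ is an algebra and $B_m<\infty$, \eqref{sob} gives
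\[
\sum_d\|\phi\psi_dw\|_{\mathsf H}^2\le C(1+L^2\eps^2N^2),\qquad s<\vartheta .
\]
By the maximal inequality for stochastic convolutions with a contraction semigroup \cite[Chapter 6]{DZ}, the supremum over $[0,\vartheta]\times\R^n$ of the stochastic term in Duhamel's formula for $U$ has second moment at most $C\eps^2L\le CL^{-19}$. So with probability at least $1-CL^{-11}$ we have $|U|\le CL^{-4}$ on $[0,\vartheta]\times\R^n$, and then the third relation does not occur. It therefore remains to show that
\begin{equation}\label{goal}
\PP\{\vartheta=L\}\le CL^{-1/4}.
\end{equation}

\smallskip\noindent{\bf Step 3} (the logarithmic gradient):
For $s<\vartheta$ and $y\in\B_L$ put $h=\nabla w/w\in\C^n$. As $(d\beta_d)^2=0$, It\^o's formula for $\log w$ has no correction term. Differentiating it in $y$, we find
\[
dh=\Big(\Delta h+\nabla(h\cdot h)-\frac i\eps\,\rho\re h\Big)ds+\frac\eps w\sum_d(\nabla\psi_d-\psi_dh)\,d\beta_d,
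\]
where $h\cdot h=\sum h_j^2$. Define $z=(z_1,z_2)\in\R^n\times\R^n$ by $h=l(\eps z_1+iz_2)$, so that $|h|\le l|z|$. The drift of $z$ equals $\Delta z+\rho A_0z+\nabla g$, where
\[
g=\frac1l\Big(\frac1\eps\big(2|\re h|^2-|h|^2+\inf_{\B_L}|h|^2\big),\ 2\re h\cdot\im h\Big).
\]
The infimum does not depend on $y$, so it does not change $\nabla g$. By \eqref{sob} and the bound $|\rho-1|\le L^{-3}$ we have $\osc_{\B_L}|h|\le C\eps L^{-3}N$. Therefore
\begin{equation}\label{g}
|g|\le C\big(|h|+\eps^{-1}\osc_{\B_L}|h|\big)|z|\le CL^{-3}N|z| .
\end{equation}

To describe the noise, let $\omega(s)=w(s,0)/|w(s,0)|$ for $s<\vartheta$, and $\omega(s)=1$ afterwards. The processes $\hat\beta_d=\int\bar\omega\,d\beta_d$ are again independent standard complex Brownian motions. The martingale part of $dz$ is $(\re d\Xi,\ \eps\im d\Xi)$, where
\[
d\Xi=\frac\omega w\sum_d\big(l^{-1}\nabla\psi_d-\psi_d(\eps z_1+iz_2)\big)\,d\hat\beta_d .
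\]
On $\B_L$ we have
\begin{equation}\label{freeze}
\begin{gathered}
|\omega/w-1|\le C(L^{-3}+L\eps N),\\
|\psi_d-\psi_d(0)|+l^{-1}|\nabla\psi_d-\nabla\psi_d(0)|\le CLl\,|b_d||d|^2 .
\end{gathered}
\end{equation}
If we replace $\omega/w$ by $1$, freeze $\psi_d$ and $\nabla\psi_d$ at $y=0$ and drop the terms containing $\eps$, the martingale part becomes $A_1z\,dW+(dV,0)$, where
\[
W=\sum_d\psi_d(0)\hat\beta_d^I,\qquad V=\sum_d\frac{b_d\nabla\varphi_d(x)}{\sigma(x)}\,\hat\beta_d^R .
\]
Here $W$ is a standard real Brownian motion and $V$ is a Brownian motion in $\R^n$, independent of $W$. Its covariance may be degenerate, but $c\le\EE|V(1)|^2\le C$ by the choice of $D$.

We now localise. Write $\|F\|^2=L^{-n}\int_{\R^n}|F|^2dy$. For $s<\vartheta$,
\begin{equation}\label{crude}
\|\I_{\B_L}z\|\le Cl^{-1}(Ll)^{-n/2}\|v\|_1\le\nu^{-n-2}.
\end{equation}
Choose an integer $j_0$, independent of $\nu$, with $L^{-(j_0-2)/4}\le\nu^{n+2}$, and put $\varpi=\chi(\cdot/L)^{j_0}$ and $Z=\varpi z$. Considering separately the sets where $\chi\ge L^{-1/4}$ and $\chi<L^{-1/4}$, we see that
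\[
|\nabla\varpi|+|\Delta\varpi|\le CL^{-1}\chi(\cdot/L)^{j_0-2}\le CL^{-1/2}(\varpi+\nu^{n+2}).
\]
So by \eqref{crude},
\begin{equation}\label{cut}
\big\|(|\nabla\varpi|+|\Delta\varpi|)z\big\|\le CL^{-1/2}(1+\|Z\|).
\end{equation}
We write $\varpi\Delta z=\Delta Z-2\sum_i\p_i(z\,\p_i\varpi)+z\Delta\varpi$ and $\varpi\nabla g=\nabla(\varpi g)-g\nabla\varpi$. Then \eqref{g}, \eqref{freeze} and \eqref{cut} show that, for $s<\vartheta$,
\begin{equation}\label{Z}
dZ=\Big(\Delta Z+A_0Z+f_0+\sum_{i=1}^n\p_if_i\Big)ds+A_1Z\,dW+\varpi\,(dV,0)+d\mathfrak m .
\end{equation}
Here $\mathfrak m$ is an $L^2$-valued martingale, and its quadratic variation and the $f_i$ satisfy
\begin{equation}\label{err}
\sum_{i=0}^n\|f_i\|^2+\frac{d\langle\mathfrak m\rangle}{ds}\le\gamma\,(1+\|Z\|^2),\qquad\gamma=C(L^{-1}+L^{-6}N^2).
\end{equation}

\smallskip\noindent{\bf Step 4} (comparison with the linear model):
Since $L$ is a fixed negative power of $\nu$, we can choose $0<q<p<1$, independent of $\nu$, such that
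\begin{equation}\label{pq}
\nu^{-(n+2)p}\le L^{1/4},\qquad\nu^{-(n+2)(p-q)}\le L^{p/4}.
\end{equation}
Take $\lambda$ and $T$ from Lemma~\ref{gap}. Let $\Omega_j=\{\vartheta>jT\}$, and let $Z_j$ equal $Z(jT)$ on $\Omega_j$ and zero elsewhere. Conditional expectation given the past at time $jT$ is denoted by $\EE_j$. For $s\in[jT,(j+1)T]$ put
\[
Y(s)=M_j(s)\,e^{(s-jT)\Delta}Z_j+\varpi\,\Sigma(s).
\]
Here $M_j$ is the fundamental matrix of \eqref{lin} started at time $jT$, and $\Sigma\in\R^n\times\R^n$ solves
\[
d\Sigma=A_0\Sigma\,ds+A_1\Sigma\,dW+(dV,0),\qquad\Sigma(jT)=0 .
\]
Clearly $\EE_j\sup_s(\|Y\|^2+|\Sigma|^2)\le C(1+\|Z_j\|^2)$.

On $\Omega_j$ the difference $E=Z-Y$ vanishes at $s=jT$. Up to time $\vartheta$ it solves \eqref{Z} with the term $\varpi\,(dV,0)$ replaced by $\Sigma\,\Delta\varpi\,ds$. Apply It\^o's formula to $\|E\|^2$, integrate the terms $\p_if_i$ by parts, and absorb $\|\nabla E\|^2$ into the dissipation. By \eqref{err},
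\[
d\|E\|^2\le C\big((1+\gamma)\|E\|^2+\gamma(1+\|Y\|^2+|\Sigma|^2)\big)\,ds+d(\text{local martingale}).
\]
The integral of $\gamma$ over $[jT,(j+1)T\wedge\vartheta]$ is at most $CL^{-1}$. We multiply by $\exp(-C\int_{jT}^s(1+\gamma))$, localise and take expectations. With $Y_j=Y((j+1)T)$, the result is
\begin{equation}\label{step}
\EE_j\big(\I_{\Omega_{j+1}}\|Z_{j+1}-Y_j\|^2\big)\le CL^{-1}(1+\|Z_j\|^2)\quad\text{on }\Omega_j .
\end{equation}

\smallskip\noindent{\bf Step 5} (two moments):
Let $\Pi$ be the spectral projection of $-\Delta$ in $L^2(\R^n)$ for the interval $[0,\lambda]$, and let $\Pi'=1-\Pi$. Put
\[
F_j=\|\Pi Z_j\|^p,\qquad G_j=\|\Pi'Z_j\|^q .
\]
By \eqref{crude} and \eqref{pq},
\begin{equation}\label{FG}
F_j,\ G_j,\ \|Z_j\|^p\le L^{1/4},\qquad\|Z_j\|^p\le F_j+L^{p/4}G_j,\qquad\|Z_j\|^q\le1+F_j+G_j .
\end{equation}
So \eqref{step} and Jensen's inequality give, on $\Omega_j$,
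\begin{equation}\label{e1}
\EE_j\Big(\I_{\Omega_{j+1}}\big(\|Z_{j+1}-Y_j\|^p+\|Z_{j+1}-Y_j\|^q\big)\Big)\le CL^{-q/4}(1+F_j+G_j).
\end{equation}

We have $\|\Pi'\varpi\|\le\lambda^{-1/2}\|\nabla\varpi\|\le C/L$, and hence $\|\Pi\varpi\|\ge c$. Since $\|e^{T\Delta}\Pi'Z_j\|\le e^{-\lambda T}\|\Pi'Z_j\|$, Lemma~\ref{gap} yields
\begin{equation}\label{e2}
\EE_j\|\Pi'Y_j\|^q\le\tfrac12G_j+CL^{-q}.
\end{equation}

For the low frequencies write $\Pi Y_j=M_jS+\Sigma\,\Pi\varpi$, where $S=e^{T\Delta}\Pi Z_j$, and $M_j$ and $\Sigma$ are taken at time $(j+1)T$. The $2\times2$ Gram matrix of $S=(S_1,S_2)$ has a unit eigenvector $\zeta$ with eigenvalue at least $\frac12\|S\|^2$. Thus $\|M_jS\|^2\ge\frac12|M_j\zeta|^2\|S\|^2$. Since $\|S\|\ge e^{-\lambda T}\|\Pi Z_j\|$, Lemma~\ref{gap} gives $\EE_j\|M_jS\|^p\ge8F_j$.

Also $\EE_j|\Sigma|^p\ge c$. Indeed, some coordinate of $V(1)$ has variance at least $c$, and the corresponding pair of coordinates of $\Sigma$ is, in law, the standard deviation of that coordinate times a fixed non-zero random vector.

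The pair $(M_j,\Sigma)$ is independent of the past. The symmetry $V\mapsto-V$ shows that it has the same law as $(M_j,-\Sigma)$. For any two vectors, $\|A+B\|^p+\|A-B\|^p\ge\frac12(\|A\|^p+\|B\|^p)$. Therefore
\begin{equation}\label{e3}
\EE_j\|\Pi Y_j\|^p\ge\tfrac14\big(\EE_j\|M_jS\|^p+\EE_j\|\Sigma\,\Pi\varpi\|^p\big)\ge2F_j+c_1,\qquad c_1>0 .
\end{equation}

\smallskip\noindent{\bf Step 6} (summation):
As $p,q<1$,
\begin{align*}
F_{j+1}&\ge\I_{\Omega_j}\|\Pi Y_j\|^p-\I_{\Omega_j\setminus\Omega_{j+1}}\|Y_j\|^p-\I_{\Omega_{j+1}}\|Z_{j+1}-Y_j\|^p,\\
G_{j+1}&\le\I_{\Omega_j}\|\Pi'Y_j\|^q+\I_{\Omega_{j+1}}\|Z_{j+1}-Y_j\|^q .
\end{align*}
By \eqref{FG}, $\EE\|Y_j\|^{2p}\le CL^{1/2}$. Combining this with \eqref{e1}--\eqref{e3} and the Cauchy--Schwarz inequality, we get for small $\nu$
\[
\EE(F_{j+1}-G_{j+1})\ge\EE(F_j-G_j)+\frac{c_1}2\PP(\Omega_j)-CL^{1/4}\PP(\Omega_j\setminus\Omega_{j+1})^{1/2}.
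\]
Sum over $0\le j<j_1$, where $j_1$ is the largest integer with $j_1T<L$. Each of these $\Omega_j$ contains $\{\vartheta=L\}$, the events $\Omega_j\setminus\Omega_{j+1}$ are disjoint, and $|F_j-G_j|\le L^{1/4}$. Hence
\[
\frac{c_1}2\,j_1\,\PP\{\vartheta=L\}\le2L^{1/4}+CL^{1/4}j_1^{1/2}.
\]
Since $j_1\ge cL$, this is \eqref{goal}.
\end{proof}

\begin{proof}[End of the proof of assertion {\rm(1)}]
Let $Q'=Q\cap\{\int_I\|v\|_m^2\le T_0k^{2(m-1)}\}$. It suffices to show that $\PP(Q')\to0$ as $\nu\to0$, uniformly in $t_0$ and $u_0$.

On $Q'$ we have $\Gamma\le Ck$ by \eqref{Gam}. So by items (a) and (e) of Lemma~\ref{global}, the points of $I'\times D$ with $|v|\notin[\nu^\alpha,1]$ form a set of measure at most $C(\nu^{1/3}+\nu^{\alpha-\kappa})$.

There are at most $C\ln(1/\nu)$ integer powers $r$ of $2$ in $[\nu,1/k]$. For each of them $[\tau,\tau+r^2]\subset I$ when $\tau\in I'$, and $\int_I\int_DN_r^2\le C$ on $Q'$ by \eqref{Nav}. Hence the first two inequalities of Definition~\ref{lam} hold for all these $r$ outside a subset of $I'\times D$ of measure $CL^{-1}\ln(1/\nu)$. The third holds by item (c).

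Thus on $Q'$, for small $\nu$, laminar points fill at least half of $I'\times D$. By Proposition~\ref{key} and Fubini's theorem, the expected measure of the set of laminar points in $I'\times D$ is at most $CL^{-1/4}$. So $\PP(Q')\le CL^{-1/4}$.
\end{proof}

\section{Upper bounds for time-averaged Sobolev norms}\label{s5}

The lower bound in \eqref{new} follows from assertion (1) with $\delta=1/2$. We prove the upper bound for all $t_0\ge t_*$.

Return to equation \eqref{w}, and put $y_j(s)=\ell^{2j}\EE\|w(s)\|_j^2$. For an integer $1\le j\le m$, It\^o's formula gives
\[
\ell y_j'+2y_{j+1}=-2\ell^{2j}\EE(i|w|^2w,w)_j+2\ell^{2j+1}B_j .
\]
By Lemma~\ref{tame} in Appendix~\ref{appA},
\begin{equation}\label{ind}
\ell y_j'+y_{j+1}\le C\ell^2\,\EE\int_{K^n}(1+|w|)^{2j+2}|\nabla w|^2+C\ell .
\end{equation}
We claim that
\begin{equation}\label{yj}
\int_s^{s+1}y_j\le C\ell\qquad\text{for integer }1\le j\le m+1\text{ and }s\ge s_*+j .
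\end{equation}
For $j=1$ this is contained in Lemma~\ref{hypo}. Suppose it holds for some $j\le m$, and let $s\ge s_*+j+1$. Choose $s'\in[s-1,s]$ with $y_j(s')\le C\ell$, and integrate \eqref{ind} over $[s',s+1]$. By Lemma~\ref{hypo} the right-hand side contributes at most $C\ell$. This proves \eqref{yj} for $j+1$.

Since $\EE\|u(t)\|_j^2=\ell^{1-2j}y_j(\nu^{2/3}t)$, relation \eqref{yj} gives
\[
\EE\mathcal A_j(t_0)\le C\ell^{2-2j}=C\nu^{-2(j-1)/3},\qquad t_0\ge t_*,
\]
for all integers $1\le j\le m+1$. Interpolation between the two integers adjacent to $m$ completes the proof of Theorem~\ref{main}.

\begin{proof}[Proof of Corollary~\ref{stat}]
We have proved \eqref{new} for every $u_0\in H^m\cap C_0(K^n)$ and all $t_0\ge t_*$, with $\nu_0$ and $C$ independent of $u_0$. By stationarity, for any measurable $f\ge0$,
\[
\int f\,d\mu_\nu=\int\EE\Big(\nu\int_{t_0}^{t_0+1/\nu}f(u(t;u_0))\,dt\Big)\mu_\nu(du_0).
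\]
Let $t_0\to\infty$. For $f=\|\cdot\|_m^2$, Fatou's lemma gives the lower bound. For the upper bound, apply the reverse Fatou lemma to $\min(f,A)$ and let $A\to\infty$. The upper bound for the energy follows in the same way from Theorem~\ref{small}. Finally, by the energy balance and interpolation,
\[
B_0=\int\|u\|_1^2\,d\mu_\nu\le\Big(\int\|u\|_0^2\,d\mu_\nu\Big)^{1-1/m}\big(C\nu^{-2(m-1)/3}\big)^{1/m},
\]
which is the lower bound for the energy.
\end{proof}

\appendix

\section{Some estimates}\label{appA}

For $a,b\in\C$ and $r>0$,
\begin{equation}\label{mono}
\big\langle|a|^ra-|b|^rb,\ a-b\big\rangle\ge\tfrac12(|a|^r+|b|^r)|a-b|^2,
\end{equation}
because the difference of the two sides is $\frac12(|a|^r-|b|^r)(|a|^2-|b|^2)$.

\begin{lemma}\label{tame}
For $j\in\mathbb N$, $0<\ell\le1$ and $w\in H^{j+1}\cap C_0(K^n)$,
\[
2\ell^{2j}\big|(i|w|^2w,w)_j\big|\le\ell^{2j+2}\|w\|_{j+1}^2+C\ell^2\int_{K^n}(1+|w|)^{2j+2}|\nabla w|^2 .
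\]
\end{lemma}

\begin{proof}
The case $j=1$ is clear, so let $j\ge2$. We bound the scalar product by $\||w|^2w\|_{j-1}\|w\|_{j+1}$, dilate $K^n$ by the factor $1/\ell$, and cut it into equal cubes $Q$ with side in $[1,2]$. It is then enough to show that, for every $\delta>0$,
\begin{equation}\label{cube}
\int_Q|\nabla^{j-1}(|w|^2w)|^2\le\delta\int_Q|\nabla^{j+1}w|^2+C_\delta\mathcal J,\qquad \mathcal J=\int_Q(1+|w|)^{2j+2}|\nabla w|^2 .
\end{equation}

The map $\Phi(z)=(1+|z|^{j+1})z$ is a bijection of $\C$. Choose $a\in\C$ so that $\Phi(a)$ is the mean of $\Phi(w)$ over $Q$, and put $f=w-a$. By \eqref{mono} and Poincar\'e's inequality,
\begin{equation}\label{poi}
\int_Q(1+|a|+|f|)^{2j+2}|f|^2\le C\int_Q|\Phi(w)-\Phi(a)|^2\le C\mathcal J .
\end{equation}

The function $|\nabla^{j-1}(|w|^2w)|$ is bounded by a finite sum of terms
\[
C|a|^{3-k}\prod_{i=1}^k|\nabla^{j_i}f|,\qquad k\in\{1,2,3\},\quad j_1+\dots+j_k=j-1 .
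\]
Let $\theta=\frac{j-1}{j+1}$ and $P=(k-1)(j+1)+2$, so that $\frac\theta2+\frac{k-\theta}P=\frac12$. By the H\"older and Gagliardo--Nirenberg inequalities, followed by Young's inequality, the squared $L^2(Q)$-norm of such a term is at most
\[
C|a|^{2(3-k)}\|f\|_{H^{j+1}(Q)}^{2\theta}\|f\|_{L^P(Q)}^{2(k-\theta)}\le\delta\|f\|_{H^{j+1}(Q)}^2+C_\delta\int_Q|a|^{(3-k)(j+1)}|f|^P .
\]
By \eqref{poi}, the last integral is at most $C\mathcal J$, and $\|f\|_{H^{j+1}(Q)}^2\le C\int_Q|\nabla^{j+1}w|^2+C\mathcal J$. As $\delta$ is arbitrary, \eqref{cube} follows.
\end{proof}

\section{Proof of Lemma~\ref{gap}}\label{appB}

We use a theorem of Arnold, Oeljeklaus and Pardoux \cite{AOP}. Consider a linear Stratonovich equation with constant coefficients. Suppose that the vector fields which its drift and noise matrices induce on the projective space generate a Lie algebra of full rank at every point. Then for each real $p$ the limit
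\[
\Lambda(p)=\lim_{s\to\infty}s^{-1}\ln\EE|M(s)z|^p
\]
exists and is the same for all $z\ne0$, and $\Lambda$ is convex and real-analytic on $\R$.

Since $A_1^2=0$, the It\^o and Stratonovich forms of \eqref{lin} coincide. On the projective line, the field induced by $A_0$ vanishes only at $z_1=0$, and that induced by $A_1$ only at $z_2=0$. So the theorem applies. (The rank is full even for the ideal generated by $A_1$, as $[A_0,[A_0,A_1]]$ is a non-zero multiple of $A_0$.) Taking for $z$ the two basis vectors, we see that $\Lambda(p)$ is also the growth rate of $\EE|M(s)|^p$ for $p>0$. As $\det M(s)=1$, it is non-negative.

The function $\Lambda$ is not linear, as a standard computation shows (cf.\ \cite{VA}). For even $p$ and $z(0)=(0,1)$, the moments $a_j=\EE(-z_1)^jz_2^{p-j}$, $0\le j\le p$, solve
\[
a_j'=(p-j)a_{j+1}+\tfrac12j(j-1)a_{j-2}.
\]
The matrix of this system is non-negative and irreducible. Its characteristic polynomial is $x^3-2$ for $p=2$ and $x^2(x^3-42)$ for $p=4$. By the Perron--Frobenius theorem, $\Lambda(2)=2^{1/3}$ and $\Lambda(4)=42^{1/3}\ne2\Lambda(2)$.

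Being analytic, convex and not linear, $\Lambda$ is strictly convex. Since $\Lambda(0)=0$, we can choose $\lambda$ with
\[
0\le\Lambda(q)/q<\lambda<\Lambda(p)/p .
\]
Then $e^{-q\lambda T}\EE|M(T)|^q\to0$ and $e^{-p\lambda T}\EE|M(T)|^p\to\infty$ as $T\to\infty$.

It remains to pass from $|M(T)|$ to $|M(T)z|$, uniformly over unit vectors $z$. Write $M(T)=M'M(1)$, where $M'$ is independent of $M(1)$ and has the law of $M(T-1)$. If $\zeta$ is a unit vector most expanded by $M'$, then $|M(T)z|\ge|M'|\,|\zeta\cdot M(1)z|$. For any fixed unit vectors $\zeta$ and $z$, variation of constants and It\^o's isometry give
\[
\EE(\zeta\cdot M(1)z)^2\ge\int_0^1\big(\zeta_1-(1-s)\zeta_2\big)^2(z_2-sz_1)^2\,ds>0 .
\]
By continuity and compactness, $\EE|\zeta\cdot M(1)z|^p\ge c>0$ for all such $\zeta,z$. Hence $\inf_{|z|=1}\EE|M(T)z|^p\ge c\,\EE|M(T-1)|^p$, and the lemma holds for all large $T$. \qed

\end{document}
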